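\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sHom}{R\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
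\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Det}{det}

\title{A short proof of the special value theorem\\ for duals of $\ZZ$-constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of A.~Morin's formulas for the vanishing order and the special value at $s=0$ of the $L$-function of the dual of a $\ZZ$-constructible sheaf on the spectrum of an order in a number field. We observe that the fundamental line requires duality only up to finite groups, and that such a duality follows by the five lemma from the case of direct images of $\ZZ$. The Euler characteristic is then multiplicative because the kernel and the cokernel of a morphism of acyclic complexes have the same cohomology, up to a shift by two. The proof uses neither Artin--Verdier duality nor any functoriality of the Weil-\'etale complex. It also determines the sign, and gives a variant for wildly ramified sheaves.
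\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Results}

\paragraph{The setting.}
Fix a number field $K$, an order $\cO\subset K$ and a $\ZZ$-constructible \'etale sheaf $F$ on $X=\Spec\cO$. Write $F^D=\sHom_X(F,\ZZ^c_X)$ for its dual with respect to the cycle complex. In \cite{Mor23}, A.~Morin attaches to $F^D$ an $L$-function $L_X(F^D,s)$ and real vector spaces $H^i_{ar,c}(X,F^D_\RR)$. When $F$ is tamely ramified and satisfies one of two finiteness conditions, called \emph{red} and \emph{blue}, he also constructs a fundamental line
\[
\Delta_X(F^D)=\Det_\ZZ R\Gamma_{W,c}(X,F^D)\otimes\Det_\ZZ\Lie_X(F^D)^{-1}
\]
with a trivialization $\lambda$ over $\RR$. The Euler characteristic $\chi_X(F^D)$ is the inverse of the covolume of $\lambda(\Delta_X(F^D))$. It is extended to all tamely ramified sheaves by multiplicativity. We reprove the main theorem of that paper, which relates these objects. All definitions are recalled below, and no result of \cite{Mor23} is assumed.

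\paragraph{Duality up to finite groups.}
The Weil-\'etale complex $R\Gamma_{W,c}(X,F^D)$ is the cone of a morphism which lifts the maps $\Hom(H^{2-i}(X,F),\QQ)\to\Hom(H^{2-i}(X,F),\QQ/\ZZ)$ along duality maps
\[
\phi^i:H^i_{c,B}(X,F^D)\longrightarrow\Hom(H^{2-i}(X,F),\QQ/\ZZ),\qquad i=1,2.
\]
A homomorphism out of a $\QQ$-vector space lifts uniquely along any map with finite kernel and cokernel. We therefore do not need $\phi^i$ to be bijective, and the following is enough.

\begin{introthm}[see Theorem \ref{duality}]
For $i\geq1$, the kernel and the cokernel of $\phi^i$ are finite.
\end{introthm}

Call \emph{elementary} the direct image of $\ZZ$ from the spectrum of a ring of integers or of a finite field, finite over $X$. Every $\ZZ$-constructible sheaf is obtained from elementary ones by short exact sequences and direct summands. This reduces Theorem A to the known cohomology of $\GG_m$. The same reduction handles duality over $\RR$, the complex $\Lie_X(F^D)$ and the local factors of the $L$-function.

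\paragraph{The Euler characteristic and the special value theorem.}
The determinant of a cone depends only on the kernels and cokernels of the maps induced on cohomology. These are functorial even when the cone is not. Working with them, we define $\Delta_X(F^D)$ for all tamely ramified sheaves at once and prove directly that it is multiplicative (Theorem \ref{mult}). Artin induction then leaves the analytic class number formula and the expansion of $(1-q^{-s})^{-1}$ at $s=0$.

\begin{introthm}[Special value formula, see \S\ref{proof}]\label{main}
For every $\ZZ$-constructible sheaf $F$ on $X$,
\[
\ord_{s=0}L_X(F^D,s)=\sum_i(-1)^i\,i\cdot\dim_\RR H^i_{ar,c}(X,F^D_\RR).
\]
If $F$ is tamely ramified, the leading coefficient at $s=0$ satisfies
\[
\lambda^{-1}\bigl(L_X^\ast(F^D,0)^{-1}\cdot\ZZ\bigr)=\Delta_X(F^D)
\qquad\text{and}\qquad
L_X^\ast(F^D,0)=\chi_X(F^D).
\]
\end{introthm}

Singular orders and real places are allowed. In \cite{Mor23} the formula for $\Delta_X(F^D)$ is stated for red or blue sheaves, and the last formula is stated up to sign. In \S\ref{wild} we replace $\Det_\ZZ\Lie_X(F^D)^{-1}$ by a lattice which makes sense for every $F$, and for which the formulas remain true.

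\subsection{Comparison with other works}

\paragraph{\cite{Mor23}}
The theorem and the objects in it are due to A.~Morin, who follows the formalism of B.~Morin \cite{BMor} and Flach--B.~Morin \cite{FM}. His is the only earlier proof known to us. It modifies Artin--Verdier duality at infinity by a duality for Tate cohomology, makes the Weil-\'etale complex functorial on red and blue sheaves, and obtains long exact sequences by $p$-adic completion. It then checks that the pairings, cones, splittings and trivializations commute with finite direct images. The local factors are computed with condensed modules, and sheaves with finite support are treated through \cite{Mor21}.

None of these steps is needed here. The only compatibility with finite morphisms that we use is Lemma \ref{norm}, a form of Shapiro's lemma. In return, we do not recover the exact duality theorem or the functoriality of $R\Gamma_{W,c}$, which are of independent interest.

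\paragraph{\cite{Ono}, \cite{Tran}, \cite{GS}}
Our final reduction to Dedekind zeta functions is the usual one. Ono used it for Tamagawa numbers of tori. Tran, Geisser--Suzuki and A.~Morin used it in Weil-\'etale cohomology. The use of Swan's theorem \cite{Swan} to dispose of finite modules is taken from \cite{Mor23}, where it is attributed to a remark in Chen's thesis.

\paragraph{\cite{BG}, \cite{Rui}}
It is known that permutation modules generate all finitely generated $\ZZ[G]$-modules as a thick subcategory. Balmer--Gallauer prove much more, and Ruimy applies their results to locally constant \'etale sheaves. The case we need has a short proof, which we recall in the appendix along with Swan's argument.

\subsection{Notations}

\paragraph{Sheaves.}
The points of $X$ are $g:\eta\to X$ and the closed points $i_x:x\to X$, with residue fields of order $N(x)$. We regard $F_\eta=g^\ast F$ and $F_x=i_x^\ast F$ as Galois modules. The letter $F$ always denotes a $\ZZ$-constructible sheaf. It is \emph{punctual} if $F_\eta=0$. It is \emph{tame} if the Galois action on $F_\eta$ factors through $G_K^t=\Gal(K^t/K)$, where $K^t$ is the maximal extension of $K$ tamely ramified at all finite places. By \cite{Nart} we may take
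\begin{equation}\label{Zc}
\ZZ^c_X=\Bigl[\,g_\ast\GG_m\xrightarrow{\ \mathrm{div}\ }\bigoplus_x i_{x\ast}\ZZ\,\Bigr]\qquad\text{in degrees $-1$ and $0$.}
\end{equation}
We have $g_\ast\GG_m=Rg_\ast\GG_m$, by \cite[III.2.22]{EC} applied to the normalization of $X$.

For an abelian group $A$ we write $A_\RR=A\otimes\RR$ and $A^\ast=\Hom(A,\QQ/\ZZ)$, and $[A]$ for its order.

\paragraph{Complex points.}
Let $G_\RR=\Gal(\CC/\RR)$ and $\ZZ(1)=2\pi i\ZZ$. Let $\alpha$ be the morphism from the topos of $G_\RR$-equivariant sheaves on the finite set $X(\CC)$ to the \'etale topos of $X$. Put $F_\infty=\bigoplus_{\sigma\in X(\CC)}F_\sigma$, so that $R\Hom_X(F,R\alpha_\ast A)=R\Hom_{G_\RR}(F_\infty,A)$ for any $G_\RR$-module $A$. The functor
\[
T(F)=\Hom_X(F,\alpha_\ast\CC)=\Hom_{G_\RR}(F_\infty,\CC)
\]
is exact, with values in finite dimensional real vector spaces.

\paragraph{Determinants.}
Isomorphisms of lines are considered up to sign. If $A$ is a finitely generated abelian group with basis $e_1,\dots,e_r$ modulo torsion, $\Det_\ZZ A$ is the lattice in $\Det A_\RR$ generated by $[A_{tor}]^{-1}e_1\wedge\dots\wedge e_r$. The determinant of a perfect complex is the alternating tensor product of those of its cohomology groups. We use two standard properties \cite{KM}.
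\begin{enumerate}[label=(D\arabic*)]
\item Let $A^\bullet$ be a bounded complex of finitely generated groups with finite cohomology. The trivialization given by the exactness of $A^\bullet_\RR$ maps $\bigotimes_n(\Det_\ZZ A^n)^{(-1)^n}$ onto $\prod_n[H^n(A^\bullet)]^{(-1)^{n+1}}\cdot\ZZ$.
\item An exact sequence $0\to C'\to C\to C''\to0$ of perfect complexes over $\RR$ gives, through its cohomology sequence, an isomorphism $\Det C\simeq\Det C'\otimes\Det C''$. In a commutative $3\times3$ diagram of such sequences, one may decompose the middle term by rows first or by columns first, with the same result.
\end{enumerate}

\paragraph{Classical results.}
We use the finiteness of class groups, the theorems of Dirichlet and Hermite--Minkowski, the analytic class number formula, the meromorphy of Artin $L$-functions, and the following two facts.
\begin{enumerate}[label=(C\arabic*)]
\item For a number field $L$, the local invariants of a class in $\Br L$ add up to zero, and $H^3(L,\GG_m)=0$. If $U$ is the complement of one closed point in $\Spec\cO_L$, the restriction $H^r(U,\GG_m)\to\bigoplus_{w\mid\infty}H^r(L_w,\GG_m)$ is bijective for $r\geq2$ \cite[II.2.1 and its proof]{ADT}.
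\item (Noether.) For every open subgroup $H\subset G_K^t$ and every $i>0$, we have $H^i(H,\cO_{K^t})=0$ \cite[6.1.10]{NSW}.
\end{enumerate}

\section{Elementary sheaves}

\begin{defi}
An elementary sheaf is a sheaf $\ZZ_Y=f_\ast\ZZ$, where $f:Y\to X$ is finite and $Y$ is connected and regular. Thus $Y=\Spec\FF_q$, or $Y=\Spec\cO_L$ for a finite extension $L/K$.

A class of objects of an abelian category is thick if it is stable under direct summands and contains the third term of a short exact sequence whenever it contains the other two.
\end{defi}

By the five lemma, the objects on which a morphism of exact $\delta$-functors is an isomorphism in every degree form a thick class. So do the objects on which an exact $\delta$-functor vanishes in large degrees, or has finitely generated total value.

\begin{prop}\label{devissage}
Let $\cC$ be the category of all $\ZZ$-constructible sheaves on $X$, or that of the tame ones.
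\begin{enumerate}[label=(\roman*)]
\item A thick class in $\cC$ containing the elementary sheaves of $\cC$ is all of $\cC$.
\item The classes of the elementary sheaves of $\cC$ span $K_0(\cC)\otimes\QQ$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{group} is the analogous statement for a finite group $G$ and its permutation modules $\ZZ[G/H]$. The functors $i_{x\ast}$ and $g_\ast$ send these modules to elementary sheaves.

Let $\cT$ be a class as in (i). As $i_{x\ast}$ is exact, Lemma \ref{group}(i) shows that $\cT$ contains all punctual sheaves. Now $g_\ast$ is exact up to punctual cokernels. So for a finite quotient $G$ of $\Gal(\overline K/K)$, or of $G_K^t$ in the tame case, the $G$-modules $M$ with $g_\ast M\in\cT$ form a thick class. By the lemma again, $g_\ast F_\eta\in\cT$ for all $F\in\cC$. The map $F\to g_\ast F_\eta$ has punctual kernel and cokernel, so $F\in\cT$.

For (ii), work in the quotient of $K_0(\cC)\otimes\QQ$ by the elementary classes. Punctual sheaves vanish there by Lemma \ref{group}(ii). Hence $F$ has the same class as $g_\ast F_\eta$, and the class of $g_\ast M$ is additive in $M$. By the lemma it is zero.
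\end{proof}

\section{Cohomology with compact support of \texorpdfstring{$F^D$}{FD}}

\subsection{Definitions}

\paragraph{The complexes.}
We have $\alpha^\ast\ZZ^c_X=\overline\QQ^\times[1]$, whence a map $\ZZ^c_X\to R\alpha_\ast\CC^\times[1]$. Let $\BB$ be the homotopy fiber product
\[
\BB=\ZZ^c_X\times_{R\alpha_\ast\CC^\times[1]}R\alpha_\ast\CC[1]\simeq\fib\bigl(\ZZ^c_X\to R\alpha_\ast\ZZ(1)[2]\bigr),
\]
formed with the exponential map. Represent $\BB$ by a complex of injectives in degrees $\geq-1$. The sheaf $\alpha_\ast\CC=R\alpha_\ast\CC$ is injective, so the second projection is represented by a map of complexes $\BB\to\alpha_\ast\CC[1]$. Put
\[
B(F)=\Hom^\bullet_X(F,\BB),\qquad \cD(F)=\mathrm{Cone}\bigl(B(F)_\RR\to T(F)[1]\bigr)[-1].
\]
These are exact contravariant functors to complexes in degrees $\geq-1$, and there is a natural exact sequence of complexes
\begin{equation}\label{TDB}
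0\to T(F)\to\cD(F)\to B(F)_\RR\to0.
\end{equation}
We write $B^i(F)$ and $\cD^i(F)$ for their cohomology. The maps $B(F)_\RR\to R\Gamma(X,F^D)_\RR$ and $\mathrm{Re}:T(F)[1]\to\Hom_{G_\RR}(F_\infty,\RR)[1]$ have the same fiber $\Hom_{G_\RR}(F_\infty,i\RR)[1]$. Since $\log|e^z|=\mathrm{Re}\,z$, this gives
\begin{equation}\label{Dlog}
\cD(F)\simeq\fib\Bigl(R\Gamma(X,F^D)_\RR\xrightarrow{\log|\cdot|}\Hom_{G_\RR}(F_\infty,\RR)[1]\Bigr).
\end{equation}
Thus $B(F)$ and $\cD(F)$ are the complexes $R\Gamma_{c,B}(X,F^D)$ and $R\Gamma_{c,\cD}(X,F^D_\RR)$ of \cite{Mor23}. By definition, $R\Gamma_{ar,c}(X,F^D_\RR)=\cD(F)[-1]\oplus\cD(F)$.

\paragraph{The traces.}
Identify $H^2(\FF_q,\ZZ)$ with $\QQ/\ZZ$ by means of Frobenius. For an extension of finite fields of degree $d$, corestriction is then the identity on $H^2$, and multiplication by $d$ on $H^0$. By \eqref{Zc}, $B(\ZZ)$ is the cone of
\[
R\Gamma(K,\GG_m)\to\bigoplus_xR\Gamma(x,\ZZ)\oplus\bigoplus_{v\mid\infty}R\Gamma(K_v,\ZZ(1))[1].
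\]
There is a similar description of $\cD(\ZZ)$ by \eqref{Dlog}. As $H^1(K,\GG_m)=H^3(K,\GG_m)=0$, we get
\begin{align*}
B^2(\ZZ)&=\coker\Bigl(\Br K\to\bigoplus_x\QQ/\ZZ\oplus\bigoplus_{v\mid\infty}\Br K_v\Bigr),\\
\cD^0(\ZZ)&=\coker\Bigl((K^\times)_\RR\to\bigoplus_x\RR\oplus(\RR^{X(\CC)})^{G_\RR}\Bigr).
\end{align*}
The $x$-component of the first map is the sum of the invariants at the places above $x$. The second map sends $u$ to $(\ord_xu,\log|\sigma u|)$. By (C1) and the product formula, we obtain traces
\begin{align*}
t_B&:B^2(\ZZ)\to\QQ/\ZZ,&(b_x,b_v)&\mapsto\textstyle\sum_x b_x+\sum_v\mathrm{inv}_vb_v,\\
t_\cD&:\cD^0(\ZZ)\to\RR,&(n_x,r_\sigma)&\mapsto\textstyle\sum_\sigma r_\sigma-\sum_x n_x\log N(x).
\end{align*}

\paragraph{The pairings.}
The functors $B$ and $\cD$ extend to the bounded derived category. A class $h\in H^j(X,F)$ is a morphism $\ZZ\to F[j]$, so it induces $h^\ast:B^i(F)\to B^{i+j}(\ZZ)$, and likewise for $\cD$. Define
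\begin{align*}
\phi^i&:B^i(F)\to H^{2-i}(X,F)^\ast,&\phi^i(b)(h)&=t_B(h^\ast b),\\
\psi^i&:\cD^i(F)\to\Hom(H^{-i}(X,F),\RR),&\psi^i(d)(h)&=t_\cD(h^\ast d).
\end{align*}
Connecting maps are induced by morphisms of the derived category. Hence $\phi$ and $\psi$ are morphisms of $\delta$-functors, up to signs which play no role below.

\begin{rmk}
The pairings of \cite[\S2.2, \S5]{Mor23} are given by evaluation followed by a trace, so on cohomology they are these Yoneda products. The first trace used there is the sum of invariants. It is defined on a Tate variant $\hat H_{c,B}$, and $\phi^i$ is the composite of the resulting duality map with $B^i\to\hat H^i_{c,B}$. The second is normalized by $(r_\sigma)\mapsto\sum r_\sigma$. This determines it, because the Chow group $\mathrm{CH}_0(X)$ is finite.
\end{rmk}

\subsection{Computations}

Let $f:Y\to X$ be finite, with $Y$ connected and regular. Put $\ZZ^c_Y=\GG_m[1]$ if $\dim Y=1$, and $\ZZ^c_Y=\ZZ$ if $\dim Y=0$.

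\begin{lem}\label{norm}
For $E$ a $\ZZ$-constructible sheaf on $Y$, the norm induces an isomorphism $f_\ast\sHom_Y(E,\ZZ^c_Y)\simeq(f_\ast E)^D$, natural in $E$.
\end{lem}

\begin{proof}
Represent $\ZZ^c_Y$ as in \eqref{Zc}, with first term zero if $\dim Y=0$. The norm and the direct image of cycles define $f_\ast\ZZ^c_Y\to\ZZ^c_X$, hence the map. We may check that it is an isomorphism on each summand of each term of \eqref{Zc}, because Ext from a $\ZZ$-constructible sheaf commutes with direct sums \cite[IX, \S2]{SGA4}.

Such a summand is $R\iota_\ast A$, where $\iota:\xi\to X$ is a point and $A$ is $\GG_m$ or $\ZZ$. The reduced fiber $p:Y_\xi\to\xi$ is finite \'etale, and the corresponding part of $\ZZ^c_Y$ is the derived direct image of $p^\ast A$. By adjunction and finite base change, our map becomes $R\iota_\ast$ of the map
\[
p_\ast\sHom(E|_{Y_\xi},p^\ast A)\to\sHom(p_\ast(E|_{Y_\xi}),A)
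\]
induced by the trace $p_\ast p^\ast A\to A$. This is an isomorphism by Shapiro's lemma.
\end{proof}

Since $Y$ is normal, $H^i(X,\ZZ_Y)=H^i(Y,\ZZ)$ is $\ZZ$ for $i=0$, zero for $i=1$ and torsion for $i\geq2$. In particular, for $\ZZ_Y$ the targets of $\phi^2$ and $\psi^0$ are $\QQ/\ZZ$ and $\RR$.

\begin{prop}\label{elementary}
For $F=\ZZ_Y$, the groups $B^{-1}(F)$ and $B^0(F)$ are finitely generated, $B^i(F)=0$ for $i=1$ and $i\geq3$, and $\cD^i(F)=0$ for $i\neq0$. The maps $\phi^2$ and $\psi^0$ are bijective.
\end{prop}

\begin{proof}
Suppose first that $Y=\Spec\FF_q$ lies over $x$. Then $F_\infty=0$, so Lemma \ref{norm} gives $B(F)=R\Gamma(Y,\ZZ)$, with cohomology $\ZZ,0,\QQ/\ZZ$ in degrees $0,1,2$. Also $\cD(F)=B(F)_\RR\simeq\RR$. The section $1:\ZZ\to F$ factors through $i_{x\ast}\ZZ$. It acts on $B$ as the corestriction to $R\Gamma(x,\ZZ)$, followed by the map from the summand indexed by $x$ to $B(\ZZ)$. Hence $\phi^2$ is the identity of $\QQ/\ZZ$, and
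\begin{equation}\label{logq}
\psi^0(1)=-\log q.
\end{equation}

Now let $Y=\Spec\cO_L$, with $L$ of signature $(r_1,r_2)$. For a dense open $j:U\to Y$, Lemma \ref{norm} gives an exact sequence
\[
\cdots\to\bigoplus_{w\mid\infty}H^{i+1}(L_w,\ZZ(1))\to B^i(f_\ast j_!\ZZ)\to H^{i+1}(U,\GG_m)\to\bigoplus_{w\mid\infty}H^{i+2}(L_w,\ZZ(1))\to\cdots
\]
The last map factors through the generic point, where the lemma is Shapiro's isomorphism. So it is the restriction to the $L_w$, followed by the connecting map of the exponential sequence. That connecting map is bijective for $i\geq0$. Note also that $H^2(L_w,\ZZ(1))=0$.

Take $U=Y\smallsetminus\{y\}$ for a closed point $y$. By (C1), $B^i(f_\ast j_!\ZZ)=0$ for $i\geq1$. The sequence $0\to f_\ast j_!\ZZ\to\ZZ_Y\to\ZZ_y\to0$ then shows that $B^i(\ZZ_y)\to B^i(\ZZ_Y)$ is surjective for $i=1$ and bijective for $i\geq2$. As $\ZZ_Y\to\ZZ_y$ is bijective on $H^0$, the claims on $\phi^2$ and on $B^i$ for $i\geq1$ follow from the first case.

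Taking $U=Y$, we find an exact sequence
\begin{equation}\label{units}
0\to(2\pi i\ZZ)^{r_2}\to B^{-1}(F)\to\cO_L^\times\to(\ZZ/2)^{r_1}\to B^0(F)\to\Pic Y\to0.
\end{equation}
So $B^{-1}(F)$ is finitely generated and $B^0(F)$ is finite. We have $T(F)=(\CC^{Y(\CC)})^{G_\RR}=L_\RR$. The map $B^{-1}(F)_\RR\to L_\RR$ is the inclusion on $(i\RR)^{r_2}$, and modulo this subspace it is the logarithmic embedding of the units. By Dirichlet's theorem, the sequence
\begin{equation}\label{dirichlet}
0\to B^{-1}(F)_\RR\to L_\RR\xrightarrow{\ \mathrm{Tr}\ }\RR\to0
\end{equation}
is exact. By \eqref{TDB}, the only cohomology of $\cD(F)$ is $\cD^0(F)=L_\RR/B^{-1}(F)_\RR$. The section $1$ induces the map $T(F)\to T(\ZZ)$ which sums over the fibers of $Y(\CC)\to X(\CC)$. Hence $\psi^0$ is induced by $\mathrm{Tr}$, and is bijective.
\end{proof}

\subsection{The duality theorem}

\begin{thm}\label{duality}
Let $F$ be a $\ZZ$-constructible sheaf.
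\begin{enumerate}[label=(\roman*)]
\item The map $\psi^i$ is bijective for all $i$, and $B^i(F)=0$ for large $i$.
\item The group $H^i(X,F)$ is finitely generated for $i\leq1$ and torsion for $i\geq2$.
\item The group $B^i(F)$ is finitely generated for $i\leq0$. For $i\geq1$ it is torsion, and $\phi^i$ has finite kernel and cokernel.
\end{enumerate}
\end{thm}

\begin{proof}
(i) These conditions define a thick class, so Propositions \ref{devissage} and \ref{elementary} apply.

(ii) For $i\geq2$ we have $\Hom(H^i(X,F),\RR)\simeq\cD^{-i}(F)=0$, so $H^i(X,F)$ is torsion. Next, $F$ embeds in the sum of $g_\ast F_\eta$ and of finitely many $i_{x\ast}F_x$. Embed each of these Galois modules in one induced from a trivial module. This gives an exact sequence $0\to F\to I\to Q\to0$, where $I$ is a finite sum of sheaves $f_\ast A$, with $f:Y\to X$ as above and $A$ constant and finitely generated. So $H^0(X,F)$ is finitely generated for every $F$, and in particular $H^0(X,Q)$ is. The groups $H^1(Y,A)=\Hom_{cont}(\pi_1(Y),A)$ are finite, by Hermite--Minkowski when $\dim Y=1$. Hence $H^1(X,F)$ is finitely generated.

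(iii) For $i\geq1$, \eqref{TDB} and (i) give $B^i(F)_\RR=\cD^i(F)=0$, so $B^i(F)$ is torsion. Put $P^i(F)=H^{2-i}(X,F)^\ast$ for $i\geq1$ and $P^i(F)=0$ for $i\leq0$. For an exact sequence $0\to F'\to F\to F''\to0$, the map $H^1(X,F'')\to H^2(X,F')$ has finite image by (ii), and so does its dual. Therefore, in the quotient of the category of abelian groups by the Serre subcategory of finitely generated groups, $P^\bullet$ is an exact $\delta$-functor and $\phi$ induces a morphism of $\delta$-functors $B^\bullet\to P^\bullet$.

This morphism is an isomorphism on elementary sheaves by Proposition \ref{elementary}, hence on all sheaves by Proposition \ref{devissage}. In other words, $B^i(F)$ is finitely generated for $i\leq0$, and $\ker\phi^i$ and $\coker\phi^i$ are finitely generated for $i\geq1$. The latter groups are torsion, so they are finite.
\end{proof}

\section{The Weil-\'etale complex and the fundamental line}

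\subsection{The Weil-\'etale complex}

Put $V(F)=R\Hom(R\Gamma(X,F),\QQ[-2])$. By Theorem \ref{duality}, its cohomology $V^i(F)=\Hom(H^{2-i}(X,F),\QQ)$ is finite dimensional and vanishes for $i\neq1,2$. Moreover $\psi^i$ identifies $\cD^i(F)$ with $V^{i+2}(F)_\RR$.

\begin{prop}\label{lift}
For $i=1,2$ there is a unique map $a^i:V^i(F)\to B^i(F)$ such that $\phi^ia^i$ is induced by $\QQ\to\QQ/\ZZ$. Put $a^i=0$ in the other degrees. Then $a$ is a morphism of $\delta$-functors, and the groups
\[
\Lambda^i(F)=\ker a^i,\qquad C^i(F)=\coker a^i
\]
are finitely generated, with $\Lambda^i(F)_\RR=V^i(F)_\RR$ and $C^i(F)_\RR=B^i(F)_\RR$.
\end{prop}

\begin{proof}
If $W$ is a $\QQ$-vector space and $A$ is finite, then $\Hom(W,A)=\Ext^1(W,A)=0$. So $\Hom(W,\phi^j)$ is bijective for $j\geq1$, which gives existence and uniqueness. Each square expressing compatibility with a morphism or a connecting map goes from some $V^i$, with $i=1,2$, to some $B^j$, with $j\geq1$. It commutes after composition with $\phi^j$, so it commutes.

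For $i\geq1$, the map $\phi^ia^i$ has kernel the lattice $\Hom(H^{2-i}(X,F),\ZZ)$ and has finite cokernel. As $\ker\phi^i$ is finite, $\Lambda^i(F)$ has finite index in that lattice and $C^i(F)$ is finite. For $i\leq0$ we have $C^i(F)=B^i(F)$. The last claims now follow from Theorem \ref{duality}(iii).
\end{proof}

A complex of abelian groups is quasi-isomorphic to the sum of its shifted cohomology groups. So the $a^i$ come from a morphism $a_F:V(F)\to B(F)$ in $D(\ZZ)$. We let $R\Gamma_{W,c}(X,F^D)$ be its cone. The exact sequences
\[
0\to C^i(F)\to H^i_{W,c}(X,F^D)\to\Lambda^{i+1}(F)\to0
\]
show that the cone is perfect. They identify its determinant with the lattice
\begin{equation}\label{W}
W(F)=\bigotimes_i\bigl(\Det_\ZZ C^i(F)\otimes\Det_\ZZ\Lambda^i(F)^{-1}\bigr)^{(-1)^i}\ \subset\ \Det B(F)_\RR\otimes\Det V(F)_\RR^{-1},
\end{equation}
which does not depend on the choice of $a_F$.

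\begin{rmk}
The group $B^1(F)$ has a divisible subgroup of finite index, so the choices of $a_F$ form a torsor under $\Ext^1(V^1(F),B^0(F))$. This group vanishes if $B^0(F)$ is finite ($F$ is \emph{red}) or if $H^1(X,F)$ is finite ($F$ is \emph{blue}). In these cases $a_F$ is the morphism of \cite[\S3.1]{Mor23}, which is defined by the same condition on cohomology.
\end{rmk}

\subsection{The tangent space and the fundamental line}

For $F$ tame, put $\Lie_X(F^D)=R\Hom_{G_K^t}(F_\eta,\cO_{K^t})[1]$. Taking stalks at the complex points gives a natural map $\Hom_{G_K^t}(F_\eta,\cO_{K^t})\to T(F)$.

\begin{prop}\label{lie}
The complex $\Lie_X(F^D)$ is perfect, and this map identifies $\Lie_X(F^D)_\RR$ with $T(F)[1]$.
\end{prop}

\begin{proof}
The statement defines a thick class of tame sheaves. For punctual sheaves both sides vanish. For $F=\ZZ_Y$ with $Y=\Spec\cO_L$ and $L\subset K^t$, Shapiro's lemma and (C2) give $\Lie_X(F^D)=\cO_L[1]$, and the map is the inclusion $\cO_L\subset L_\RR$. We conclude by Proposition \ref{devissage}(i).
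\end{proof}

For any $F$, the sequence \eqref{TDB} and the isomorphisms $\psi^i$ give
\[
\Det B(F)_\RR\otimes\Det T(F)\simeq\Det\cD(F)\simeq\Det V(F)_\RR,
\]
that is, a trivialization
\[
\lambda:\ \Xi(F):=\Det B(F)_\RR\otimes\Det V(F)_\RR^{-1}\otimes\Det T(F)\xrightarrow{\ \simeq\ }\RR.
\]

\begin{defi}\label{chi}
For $F$ tame, the fundamental line is the lattice
\[
\Delta_X(F^D)=W(F)\otimes\Det_\ZZ\Lie_X(F^D)^{-1}\subset\Xi(F).
\]
The Euler characteristic $\chi_X(F^D)>0$ is given by $\lambda(\Delta_X(F^D))=\chi_X(F^D)^{-1}\ZZ$.
\end{defi}

\begin{rmk}
For red or blue $F$, this is the definition of \cite[\S7.1]{Mor23}. There one splits $R\Gamma_{W,c}(X,F^D)_\RR$ as $V(F)_\RR[1]\oplus B(F)_\RR$, and identifies the fiber of its map to $T(F)[1]$ with $\cD(F)[-1]\oplus\cD(F)$ by means of $\psi$ and \eqref{TDB}. Any splitting of the defining triangle induces the identification \eqref{W} on determinants, so the resulting trivialization is $\lambda$. The other tame sheaves are discussed after Theorem \ref{mult}.
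\end{rmk}

\section{The \texorpdfstring{$L$}{L}-function of \texorpdfstring{$F^D$}{FD}}

Let $\bar x$ be a geometric point over a closed point $x$, and let $l\nmid N(x)$ be a prime. The geometric Frobenius $\varphi$ acts on the $\QQ_l$-vector spaces
\[
\mathcal H^i_x(F)=H^i\Bigl(R\lim_n\bigl((F^D)_{\bar x}\otimes^L\ZZ/l^n\bigr)\Bigr)\otimes\QQ,
\]
which form an exact $\delta$-functor of $F$. They are the cohomology at $\bar x$ of the pro-\'etale complex $i_x^\ast F^D\hat\otimes\QQ_l$ of \cite[\S6]{Mor23}, since evaluation at $\bar x$ is exact and commutes with $R\lim$ and $\otimes\QQ$. The $L$-function is
\[
L_X(F^D,s)=\prod_xZ_x(F,N(x)^{-s}),\qquad Z_x(F,t)=\prod_i\det\bigl(1-t\varphi\mid\mathcal H^i_x(F)\bigr)^{(-1)^{i+1}}.
\]

\begin{prop}\label{L}
The factor $Z_x(F,t)$ is well defined, lies in $\QQ(t)$ and does not depend on $l$. The function $L_X(F^D,s)$ is meromorphic on $\CC$, multiplicative in short exact sequences, and positive for real $s>0$. Moreover
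\[
L_X(\ZZ_Y^D,s)=
\begin{cases}
(1-q^{-s})^{-1}&\text{if }Y=\Spec\FF_q,\\
\zeta_L(s+1)&\text{if }Y=\Spec\cO_L.
\end{cases}
\]
\end{prop}

\begin{proof}
By Lemma \ref{norm}, $(\ZZ_Y^D)_{\bar x}$ is the sum, over the geometric points $\bar y$ of $Y$ above $\bar x$, of $\ZZ$ in the first case and of $(\cO^{sh}_{Y,\bar y})^\times[1]$ in the second. These unit groups are $l$-divisible, with $l^n$-torsion $\mu_{l^n}$. After completion we thus find $\bigoplus_{\bar y}\QQ_l$ and $\bigoplus_{\bar y}\QQ_l(1)[2]$. This gives the displayed formulas, factor by factor.

By Proposition \ref{devissage}(i), $\bigoplus_i\mathcal H^i_x(F)$ is then finite dimensional for every $F$. So $Z_x(F,t)\in\QQ_l(t)$ is defined, and it is multiplicative in $F$. By Proposition \ref{devissage}(ii) there are integers $n\geq1$ and $m_Y$, independent of $x$ and $l$, such that
\begin{equation}\label{power}
Z_x(F,t)^n=\prod_YZ_x(\ZZ_Y,t)^{m_Y}.
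\end{equation}
A power series with constant term $1$ has a unique $n$-th root with constant term $1$. Hence $Z_x(F,t)$ is independent of $l$ and lies in $\QQ[[t]]\cap\QQ_l(t)\subset\QQ(t)$.

For almost all $x$, the scheme $X$ is regular and $F$ is locally constant near $x$. Then $(F^D)_{\bar x}=R\Hom_\ZZ(F_{\bar x},(\cO_{X,\bar x}^{sh})^\times)[1]$, which after completion becomes $\Hom(F_{\bar x},\QQ_l(1))[2]$. So $L_X(F^D,s)$ agrees, up to finitely many factors, with the Artin $L$-function of $\Hom(F_\eta,\QQ)$ at $s+1$. In particular it is meromorphic. On the half-line $s>0$ it is real, has no zero or pole by \eqref{power}, and tends to $1$ at infinity. It is therefore positive there.
\end{proof}

\section{The Euler characteristic and the special value theorem}

\subsection{Multiplicativity}

\begin{thm}\label{mult}
For an exact sequence $0\to F'\to F\to F''\to0$ of tame sheaves, we have $\chi_X(F^D)=\chi_X(F'^D)\,\chi_X(F''^D)$.
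\end{thm}

\begin{proof}
The cohomology sequences of $B_\RR$, $V_\RR$ and $T$ give an isomorphism $\Xi(F)\simeq\Xi(F')\otimes\Xi(F'')$. It respects $\lambda$: apply (D2) to the sequences \eqref{TDB} for $F''$, $F$ and $F'$, and use that $\psi$ is an isomorphism of $\delta$-functors. We must show that it also respects the lattices. For $\Det_\ZZ\Lie_X$ this is (D1), applied to the long exact sequence of Ext groups.

For $W$, regard the long exact sequences of $V$ and $B$ as bounded acyclic complexes $\mathbf V$ and $\mathbf B$. The terms of index $i$ for $F''$, $F$, $F'$ are placed in degrees $3i$, $3i+1$, $3i+2$. Proposition \ref{lift} gives an exact sequence of complexes
\[
0\to\mathbf\Lambda\to\mathbf V\xrightarrow{\ a\ }\mathbf B\to\mathbf C\to0,
\]
where $\mathbf\Lambda$ and $\mathbf C$ have finitely generated terms. Their cohomology is finite, since $\mathbf\Lambda_\RR=\mathbf V_\RR$ and $\mathbf C_\RR=\mathbf B_\RR$. As $\mathbf V$ and $\mathbf B$ are acyclic,
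\[
H^n(\mathbf C)\simeq H^{n+1}(\operatorname{im}a)\simeq H^{n+2}(\mathbf\Lambda).
\]
By (D1), the trivialization given by the exactness of $\mathbf B_\RR$ and $\mathbf V_\RR$ maps
\[
W(F'')\otimes W(F)^{-1}\otimes W(F')=\bigotimes_n\bigl(\Det_\ZZ\mathbf C^n\otimes(\Det_\ZZ\mathbf\Lambda^n)^{-1}\bigr)^{(-1)^n}
\]
onto the lattice generated by $\prod_n\bigl([H^n(\mathbf\Lambda)]/[H^n(\mathbf C)]\bigr)^{(-1)^n}=1$. This is the required compatibility.
\end{proof}

\begin{rmk}
For a general tame sheaf, \cite{Mor23} defines $\chi_X(F^D)$ as $\chi_X(F'^D)\chi_X(F''^D)$, using an exact sequence with $F'$ red and $F''$ blue. By the theorem, this is independent of the sequence and agrees with Definition \ref{chi}.

Such sequences exist. Take $F'=j_!j^\ast F$, where $j:U\to X$ is a dense open subscheme, $U\neq X$, on which $F$ is locally constant. Then $H^0(X,F')=0$, so $\cD^0(F')=0$ and its quotient $B^0(F')_\RR$ vanishes. Thus $F'$ is red. The sheaf $F''=F/F'$ is punctual, so $H^1(X,F'')$ is torsion and $F''$ is blue.
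\end{rmk}

\subsection{Computations, and the special value theorem}\label{proof}

\begin{prop}\label{value}
If $F=\ZZ_Y$ is elementary and tame, then $\chi_X(F^D)=L_X^\ast(F^D,0)$.
\end{prop}

\begin{proof}
By Proposition \ref{elementary} we have $\Lambda^1(F)=0$, $\Lambda^2(F)=\ZZ$ and $C^i(F)=0$ for $i\geq1$.

If $Y=\Spec\FF_q$, then $\Delta_X(F^D)=B^0(F)\otimes\Lambda^2(F)^{-1}$ with $B^0(F)=\ZZ$. By \eqref{logq}, $\lambda$ maps it onto $(\log q)\ZZ$. So $\chi_X(F^D)=1/\log q$, the leading coefficient of $(1-q^{-s})^{-1}$.

Let $Y=\Spec\cO_L$. Write $n$, $h$, $R$, $d_L$ and $\omega$ for the degree, class number, regulator, discriminant and number of roots of unity of $L$. Then
\[
\Delta_X(F^D)=\bigl(\Det_\ZZ B^{-1}(F)\otimes\Det_\ZZ B^0(F)^{-1}\otimes\Lambda^2(F)\bigr)^{-1}\otimes\Det_\ZZ\cO_L,
\]
and $\lambda$ is given by \eqref{dirichlet}. Form a basis $e_1,\dots,e_n$ of $L_\RR$ from a basis of $(2\pi i\ZZ)^{r_2}$, lifts to $B^{-1}(F)_\RR$ of a system of fundamental units, and a vector of trace $1$. By \eqref{units} and (D1), the sequence \eqref{dirichlet} identifies the lattice in parentheses with
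\[
\frac{2^{r_1}h}{\omega}\,\ZZ\cdot e_1\wedge\dots\wedge e_n\subset\Det L_\RR.
\]
On $L_\RR$, use the coordinate $z_w$ at each real place and the coordinates $2\,\mathrm{Re}\,z_w$, $\mathrm{Im}\,z_w$ at each complex place. Up to sign, the basis $(e_j)$ has determinant $(2\pi)^{r_2}R$, and a basis of $\cO_L$ has determinant $\sqrt{|d_L|}$. Hence
\[
\chi_X(F^D)=\frac{2^{r_1}(2\pi)^{r_2}hR}{\omega\sqrt{|d_L|}},
\]
which is the residue of $\zeta_L$ at $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $H^i_{ar,c}(X,F^D_\RR)=\cD^{i-1}(F)\oplus\cD^i(F)$, we have
\[
\sum_i(-1)^i\,i\cdot\dim H^i_{ar,c}(X,F^D_\RR)=-\sum_i(-1)^i\dim\cD^i(F).
\]
This number and $\ord_{s=0}L_X(F^D,s)$ are both additive in $F$. Both equal $-1$ on elementary sheaves, by Propositions \ref{elementary} and \ref{L}. So they are equal by Proposition \ref{devissage}(ii).

By Proposition \ref{L} and Theorem \ref{mult}, $F\mapsto L_X^\ast(F^D,0)/\chi_X(F^D)$ is a homomorphism from the Grothendieck group of tame sheaves to the torsion-free group $\RR_{>0}$. It is trivial on elementary sheaves by Proposition \ref{value}, hence trivial by Proposition \ref{devissage}(ii). By Definition \ref{chi}, this proves both special value formulas.
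\end{proof}

\subsection{Wildly ramified sheaves}\label{wild}

This subsection is not needed for Theorem \ref{main}. A footnote in \cite[\S4]{Mor23} suggests asking only for a multiplicative determinant in place of $\Lie_X$. The Artin conductor, which already appears in the formula of Tran recalled in \cite[\S1.2]{Mor23}, provides one.

Let $\mathfrak f(F)$ be the Artin conductor of $F_\eta\otimes\CC$, and put $A(F)=|d_K|^{\rank F_\eta}N_{K/\QQ}\mathfrak f(F)$. This number is multiplicative in $F$, and $A(\ZZ_Y)=|d_L|$ for $Y=\Spec\cO_L$ \cite[VII, \S11]{Neu}. By Galois descent $T(F)\otimes_\RR\CC=\Hom(F_\infty,\CC)$, so that
\[
\Det T(F)\otimes_\RR\CC=(\Det_\ZZ F_\infty)^{-1}\otimes\CC.
\]
Give this complex line the norm for which the generators of $(\Det_\ZZ F_\infty)^{-1}$ have norm $1$. Let $\Omega(F)\subset\Det T(F)$ be the lattice whose generators have norm $\sqrt{A(F)}$.

\begin{prop}
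For every $\ZZ$-constructible sheaf $F$, we have $\lambda(W(F)\otimes\Omega(F))=L_X^\ast(F^D,0)^{-1}\ZZ$. If $F$ is tame, then $\Omega(F)=\Det_\ZZ\Lie_X(F^D)^{-1}$.
\end{prop}

\begin{proof}
The lattice $\Omega$ is multiplicative in exact sequences and trivial on punctual sheaves. For $Y=\Spec\cO_L$ we have $\Omega(\ZZ_Y)=\Det_\ZZ\cO_L$, by the definition of the discriminant. Tameness entered the proofs of Theorem \ref{mult} and Proposition \ref{value} only through the corresponding properties of $\Det_\ZZ\Lie_X^{-1}$. So the proof of Theorem \ref{main} applies to $W\otimes\Omega$ in the category of all $\ZZ$-constructible sheaves. Comparing the result with Theorem \ref{main} gives the second claim.
\end{proof}

\appendix
\section{A lemma on permutation modules}

Part (i) below is a special case of \cite{BG}. Part (ii) combines Artin's induction theorem with an argument of Swan \cite{Swan}.

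\begin{lem}\label{group}
Let $G$ be a finite group, and $\mathcal M$ the category of finitely generated $\ZZ[G]$-modules.
\begin{enumerate}[label=(\roman*)]
\item A thick class $\cT$ in $\mathcal M$ containing all the $\ZZ[G/H]$ is all of $\mathcal M$.
\item The classes of the $\ZZ[G/H]$ span $K_0(\mathcal M)\otimes\QQ$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $M$ be killed by a prime $p$, and let $S$ be a Sylow $p$-subgroup of $G$. Then $M$ is a direct summand of $\ind_S^GM$. The only simple $\FF_p[S]$-module is $\FF_p$, so $\ind_S^GM$ is an iterated extension of copies of $\ZZ[G/S]/p$. Hence $M\in\cT$, and $\cT$ contains all finite modules. For arbitrary $M$, Maschke's theorem gives a module $M'$ and an injection $\ZZ[G]^r\to M\oplus M'$ with finite cokernel. So $M\in\cT$.

(ii) Write $\langle M\rangle$ for the class of $M$. By Artin's theorem \cite[\S13.1]{Serre}, there are $n\geq1$ and finite sums $P$, $P'$ of modules $\ZZ[G/C]$, with $C$ cyclic, such that $(M^n\oplus P)\otimes\QQ\simeq P'\otimes\QQ$. Then $n\langle M\rangle+\langle P\rangle-\langle P'\rangle$ is a difference of classes of finite modules. So it suffices to show that $\langle M\rangle$ is torsion when $M$ is killed by a prime $p$.

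Choose $n$, $P$, $P'$ as above for the trivial module $\ZZ$. The reductions modulo $p$ of $\ZZ^n\oplus P$ and $P'$ have the same composition factors \cite[\S15.2]{Serre}. Tensoring with $M$ over $\FF_p$ gives $n\langle M\rangle=\langle P'\otimes M\rangle-\langle P\otimes M\rangle$, a combination of classes $\langle\ind_C^GM\rangle$. As induction is exact, we may assume that $G$ is cyclic, and then that $M$ is simple. In that case $M=\ZZ[\zeta]/\mathfrak p$, for a cyclotomic quotient $\ZZ[\zeta]$ of $\ZZ[G]$ and a maximal ideal $\mathfrak p$. Some power $\mathfrak p^k$ is principal, so
\[
k\langle M\rangle=\langle\ZZ[\zeta]/\mathfrak p^k\rangle=\langle\ZZ[\zeta]\rangle-\langle\mathfrak p^k\rangle=0.\qedhere
\]
\end{proof}

\end{document}
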